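\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\ab}{{\rm ab}}
\newcommand{\tor}{{\rm tor}}
\newcommand{\geom}{{\rm geom}}
\newcommand{\perf}{{\rm perf}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Fbar}{\overline{\F}_q}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\title[Torsion in the abelian fundamental group]{A short proof of the finiteness of
torsion in the abelian fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abelian \'etale fundamental group, local fields, Picard variety, N\'eron model}
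\subjclass[2020]{Primary 14G20; Secondary 14H30, 14K15.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gupta and Rathore that the abelian fundamental
group of a regular geometrically integral projective variety over a local field of
characteristic $p$ has finite torsion, and of its prime to $p$ version for
quasi-projective varieties. The proof uses neither alterations nor the smooth case. As an
application, we extend both statements to normal varieties.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

Class field theory seeks to describe the group $\pi_1^{\ab}(X)$ of a variety $X$ over a
finite or local field $k$ by means of cycles on $X$. Over a local field, one needs for
this purpose to control the torsion of $\pi_1^{\ab}(X)$. As $\pi_1^{\ab}(k)$ is known, the
question concerns the geometric part
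$\pi_1^{\ab}(X)^{\geom} = \Ker(\pi_1^{\ab}(X) \to \pi_1^{\ab}(k))$.

Suppose first that $X$ is smooth, projective and geometrically connected. Over a finite
field, the geometric part is finite by Katz and Lang \cite{KL}. Over a local field it can
be infinite, as the Tate curve shows, but it is the sum of a finite group and
$\widehat{\Z}^r$. This is a theorem of Yoshida \cite{Yos}, which follows work of Bloch
\cite{Bloch} and Saito \cite{Saito} on curves and rests on Grothendieck's monodromy-weight
filtration. Gupta, Krishna and Rathore \cite{GKR} proved a tame analogue for open subsets
of such varieties. Gupta and Rathore \cite[Theorem~1.1]{GR} then obtained the following
result, in which no smoothness is assumed.

\begin{thm}\label{thm:A}
Let $X$ be a regular, geometrically integral, quasi-projective scheme over a local field
$k$ of characteristic $p>0$.
\begin{enumerate}
\item If $X$ is projective, the group $\pi_1^{\ab}(X)_{\tor}$ is finite.
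\item In general, its prime to $p$ part $\pi_1^{\ab}(X)\{p'\}$ is finite.
\end{enumerate}
\end{thm}

The proof in \cite{GR} reduces to the smooth case, quoted from \cite{Yos} and \cite{GKR},
by means of alterations of $p$-power degree and Gabber's purity theorem. The purpose of
this note is to give a direct proof. Besides basic \'etale cohomology and the Galois theory
of local fields, it needs two classical results: the description of the divisor class
group of a normal projective variety (Theorem~\ref{thm:Pic}) and the existence of N\'eron
models. Alterations, purity, semistable reduction and weights play no role, and the smooth
case of Theorem~\ref{thm:A} is proved along with the rest.

\subsection{Application}
With one more fact about divisors, the same argument treats normal varieties.

\begin{thm}\label{thm:B}
Let $X$ be a normal, geometrically integral, quasi-projective scheme over a local field of
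characteristic $p>0$. Then the prime to $p$ part of $\pi_1^{\ab}(X)^{\geom}$ is isomorphic
to $F \oplus \prod_{l \neq p} \Z_l^r$ for a finite group $F$ and an integer $r \geq 0$.
Moreover, both assertions of Theorem~\ref{thm:A} hold for $X$.
\end{thm}

This is proved in Section~\ref{sec:App}, on which the proof of Theorem~\ref{thm:A} does
not depend. We do not revisit the results of \cite{GR} on $SK_1$ and the reciprocity map.

\subsection{Idea of the proofs}
For a single prime $l \neq p$, the $l$-primary torsion is finite simply by finite
generation. The difficulty is to bound all primes at once. We do so by showing that the
dual of the prime to $p$ part of $\pi_1^{\ab}(X)^{\geom}$ agrees, up to finite groups,
with the prime to $p$ torsion of \emph{one algebraic group} $N$ over the residue field
$\F_q$. The theorem then comes from the fact that $N$ has finitely many connected
components.

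Kummer theory identifies this dual, up to finite groups, with the torsion points of a
Picard variety on which Galois acts by the cyclotomic character. Such points are
unramified. They therefore live on the special fiber $B$ of the N\'eron model, where they
are the solutions of the equation $\Fr(b) = qb$. This equation is algebraic, and it defines
$N$. The $p$-primary part needs only the Artin--Schreier sequence.

Several of the ingredients have been used before. The translation of the geometric part
into torsion points of cyclotomic type is due to Katz and Lang \cite{KL}. N\'eron models
are already present in the work on the smooth case, and give the rank $r$ in \cite{Yos}.
Weil divisors on a normal compactification serve as a substitute for a smooth
compactification in Kindler's paper \cite{Kindler}. Lemma~\ref{lem:open} is the counterpart
of \cite[Lemma~3.1]{GR}, with an elementary proof. The step that we have not found in the
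literature is the use of the group $N = \Ker(\Fr - q)$, a variant of the kernel of Lang's
isogeny, in place of the monodromy-weight filtration.

\subsection{Notations}
Throughout, $k$ is a local field of characteristic $p>0$ with residue field $\F_q$. We fix
an algebraic closure $\kbar$ and write $k^s$ and $k^{\perf}$ for the separable and perfect
closures of $k$ in it. The group $G = {\rm Aut}(\kbar/k)$ is the Galois group of both
$k^s/k$ and $\kbar/k^{\perf}$. Let $I \subset G$ be the inertia group and $\varphi \in G$
a lift of the automorphism $x \mapsto x^q$ of $\Fbar$. For a $k$-scheme $V$, we put
$V^s = V \times_k k^s$. If $V$ is a scheme over $k^{\perf}$, this is
$V \times_{k^{\perf}} \kbar$. A variety is a geometrically integral quasi-projective
scheme over a field. Cohomology is \'etale.

We put $\Lambda = \bigoplus_{l \neq p} \Q_l/\Z_l$ and $\mu = \varinjlim_{p \nmid n} \mu_n$.
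For an abelian group $M$, the symbols $M[n]$ and $M\{p'\}$ stand for its $n$-torsion and
its prime to $p$ torsion. We call $M$ \emph{almost divisible} if it has a divisible
subgroup of finite index. A subgroup of finite index in $M$ contains every divisible
subgroup of $M$. Hence it is almost divisible if and only if $M$ is.

\section{\'Etale cohomology groups}\label{sec:coho}

For a variety $V$ over $k$ or $k^{\perf}$, we set
\[
M(V) = H^1(V^s, \Lambda)^G, \qquad M_p(V) = H^1(V^s, \Q_p/\Z_p)^G.
\]
We first relate these groups to the fundamental group.

\begin{lem}\label{lem:dual}
Let $X$ be a variety over $k$. Then $\pi_1^{\ab}(X)^{\geom}$ is the Pontryagin dual of
$M(X) \oplus M_p(X)$, and its torsion subgroup has finite index in
$\pi_1^{\ab}(X)_{\tor}$.
\end{lem}

\begin{proof}
One has $H^2(G, \Q/\Z) = 0$ (Tate; see \cite[\S 6, Theorem~4]{Serre-wt1}). The
Hochschild--Serre spectral sequence thus gives an exact sequence
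\[
0 \to H^1(G, \Q/\Z) \to H^1(X, \Q/\Z) \to H^1(X^s, \Q/\Z)^G \to 0,
\]
whose dual is the first assertion. The second holds because
$G^{\ab} \cong \widehat{\Z} \times \mathcal{O}_k^{\times}$ by local class field theory,
and the torsion subgroup of this group is $\F_q^{\times}$.
\end{proof}

Let $\chi \colon G \to \prod_{l \neq p} \Z_l^{\times}$ be the cyclotomic character. It is
trivial on $I$, and $\chi(\varphi) = q$. For a discrete $G$-module $M$, we put
\begin{equation}\label{eqn:chi}
\begin{split}
M^{\chi} &= \{ m \in M\{p'\} : \sigma m = \chi(\sigma) m \text{ for all } \sigma \in G\}\\
&= \{ m \in M\{p'\}^I : \varphi m = q m \}.
\end{split}
\end{equation}
The two descriptions agree since $I$ and $\varphi$ generate a dense subgroup of $G$. The
functor $M \mapsto M^{\chi}$ is left exact. An isomorphism of groups
$\Lambda \cong \mu(\kbar)$, which we fix, identifies
\begin{equation}\label{eqn:twist}
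M(V) = H^1(V^s, \mu)^{\chi}.
\end{equation}
We also note that
\begin{equation}\label{eqn:perm}
(\Lambda^S)^{\chi} \text{ is finite for every finite $G$-set $S$.}
\end{equation}
Indeed, $\varphi^e$ acts trivially on $S$ for some $e \geq 1$, and so
$(\Lambda^S)^{\chi}$ is killed by $q^e - 1$.

Suppose now that $V$ is normal. Then $V^s$ is normal and integral; let $K$ be its function
field. For $p \nmid n$, the group $H^1(V^s, \mu_n)$ classifies line bundles with a
trivialization of their $n$-th power. Writing line bundles as Cartier divisors, we get
\begin{equation}\label{eqn:Kummer}
H^1(V^s, \mu_n) = \{ f \in K^{\times} : \dv(f) = nD \text{ with $D$ Cartier on } V^s \}
/ K^{\times n}.
\end{equation}
If $V$ is regular, so is $V^s$. In that case the condition on $f$ says only that
$n \mid v_E(f)$ for every prime divisor $E$ of $V^s$.

\begin{lem}\label{lem:open}
Let $V$ be a regular variety over $k$ or $k^{\perf}$, and let $U \subset V$ be a nonempty
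open subset. Then $M(V) \to M(U)$ is injective with finite cokernel.
\end{lem}

\begin{proof}
Let $S$ be the finite $G$-set of prime divisors of $V^s$ that do not meet $U^s$. By
\eqref{eqn:Kummer} and passage to the limit over $n$, the maps
$f \mapsto (v_E(f)/n)_{E \in S}$ give an exact sequence of $G$-modules
\[
0 \to H^1(V^s, \mu) \to H^1(U^s, \mu) \to \Lambda^S.
\]
Now apply $(-)^{\chi}$ and use \eqref{eqn:twist} and \eqref{eqn:perm}.
\end{proof}

\section{Prime to $p$-primary torsion}\label{sec:prime-to-p}

The aim of this section is to show that $M(X)$ is almost divisible for regular $X$. The
main step concerns abelian varieties.

\begin{prop}\label{prop:AV}
Let $A$ be an abelian variety over $k^{\perf}$. Then $A(\kbar)^{\chi}$ is almost divisible.
\end{prop}

\begin{proof}
The abelian variety $A$ is defined over a finite purely inseparable extension of $k$.
Passing to this extension changes none of $\F_q$, $G$, $I$ and $\varphi$, so we may assume
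that $A$ is defined over $k$. Let $B$ be the special fiber of its N\'eron model
\cite[\S 1.3, Corollary~2]{BLR}. It is a commutative group scheme of finite type over
$\F_q$. By the N\'eron mapping property and Hensel's lemma, reduction is a
$\varphi$-equivariant isomorphism
\[
A(\kbar)\{p'\}^I \xrightarrow{\ \cong\ } B(\Fbar)\{p'\}
\]
(see \cite[\S 1, Lemma~2]{ST}). On the right, $\varphi$ acts as the $q$-power Frobenius
endomorphism $\Fr$ of the group scheme $B$. So \eqref{eqn:chi} gives
\begin{equation}\label{eqn:N}
A(\kbar)^{\chi} \cong N(\Fbar)\{p'\}, \quad \text{where } N = \Ker(\Fr - q \colon B \to B).
\end{equation}
Let $T$ be the reduced identity component of $N$. As $N$ is of finite type, $T(\Fbar)$ has
finite index in $N(\Fbar)$. For $p \nmid n$, multiplication by $n$ on the smooth connected
group $T$ is \'etale, so its image is an open subgroup, hence all of $T$. Thus
$T(\Fbar)\{p'\}$ is a divisible subgroup of finite index in $N(\Fbar)\{p'\}$.
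\end{proof}

To pass from $X$ to an abelian variety, we use the following classical theorem on the
group $\Cl$ of Weil divisors modulo linear equivalence.

\begin{thm}[Picard variety and N\'eron--Severi theorem]\label{thm:Pic}
Let $Y$ be a normal projective variety over a perfect field $\kappa$. There are an abelian
variety $A$ over $\kappa$ and an injective Galois equivariant homomorphism
$A(\overline{\kappa}) \to \Cl(Y_{\overline{\kappa}})$ with finitely generated cokernel.
\end{thm}

Here $A$ is the Picard variety in the sense of Weil \cite[IV, \S 4]{Lang-AV}, and its
points are the classes algebraically equivalent to zero. The finite generation is N\'eron's
theorem \cite[Chapter~6]{Lang-DG}; see also \cite[Th\'eor\`eme~3]{Kahn}. Both facts are
recalled in \cite[\S 5]{RS}. For a treatment with schemes, see
\cite[Proposition~3.2]{BGS}. It is shown there that, if $W$ is the smooth locus of $Y$,
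then $A_{\overline{\kappa}}$ represents the functor sending a normal
$\overline{\kappa}$-scheme $Z$ of finite type to the group of fiberwise algebraically
trivial line bundles on $W_{\overline{\kappa}} \times Z$ modulo $\Pic(Z)$. The Galois group
acts on this functor, and the representing object is defined over a finite extension of
$\kappa$ together with its universal bundle. The form over $\kappa$ and the equivariance
therefore follow by Galois descent.

\begin{thm}\label{thm:prime-to-p}
Let $X$ be a regular variety over $k$. Then $M(X)$ is almost divisible.
\end{thm}

\begin{proof}
Since $X$ is geometrically reduced, it has a nonempty smooth affine open subset $U$. Put
$U' = U \times_k k^{\perf}$. The map $U'^s \to U^s$ is a universal homeomorphism, so
$M(U) \cong M(U')$. Let $Y$ be the normalization of a projective closure of $U'$ over
$k^{\perf}$. Its smooth locus $W$ contains $U'$. As $k^{\perf}$ is perfect, $Y \setminus W$
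has codimension at least two.

Thus $W^s$ and $Y^s$ have the same prime divisors. By \eqref{eqn:Kummer}, the map
$f \mapsto \frac{1}{n}\dv(f)$ is a surjection $H^1(W^s, \mu_n) \to \Cl(Y^s)[n]$. It is
injective because a function with trivial divisor on $Y^s$ lies in $\kbar^{\times}$, and
so is an $n$-th power. Hence $M(W) \cong \Cl(Y^s)^{\chi}$ by \eqref{eqn:twist}.

Let $A$ be the abelian variety over $k^{\perf}$ that Theorem~\ref{thm:Pic} attaches to $Y$.
We have obtained maps
\begin{equation}\label{eqn:chain}
M(X) \inj M(U) \cong M(U') \hookleftarrow M(W) \cong \Cl(Y^s)^{\chi}
\hookleftarrow A(\kbar)^{\chi}.
\end{equation}
The first two inclusions have finite index by Lemma~\ref{lem:open}. So has the third,
since its cokernel embeds in the torsion subgroup of the finitely generated group
$\Cl(Y^s)/A(\kbar)$. The last group in \eqref{eqn:chain} is almost divisible by
Proposition~\ref{prop:AV}, and therefore so is the first.
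\end{proof}

\section{$p$-primary torsion}\label{sec:p-part}

At the prime $p$, projectivity is enough and the Galois action is not needed.

\begin{prop}\label{prop:p}
Let $X$ be a projective variety over $k$. Then the Pontryagin dual of $M_p(X)$ is a
finitely generated $\Z_p$-module.
\end{prop}

\begin{proof}
By Nakayama's lemma for pro-$p$ groups, it is enough to show that $M_p(X)[p]$ is finite.
This group is contained in ${\rm Hom}(\pi_1(X^s), \Z/p) = H^1(X^s, \Z/p)$. Since
$H^0(X^s, \mathcal{O}) = k^s$ is separably closed, the Artin--Schreier sequence identifies
$H^1(X^s, \Z/p)$ with the fixed vectors of the $p$-linear Frobenius map $\Phi$ on the
finite dimensional $k^s$-vector space $H^1(X^s, \mathcal{O})$. Fixed vectors that are
independent over $\F_p$ are independent over $k^s$: applying $\Phi - 1$ to a shortest
relation with one coefficient equal to $1$ shows that all its coefficients lie in $\F_p$.
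Hence there are only finitely many fixed vectors.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
By Lemma~\ref{lem:dual}, we may replace $\pi_1^{\ab}(X)$ by its geometric part, which is
the dual of $M(X) \oplus M_p(X)$. By Theorem~\ref{thm:prime-to-p}, $M(X)$ is the direct sum
of a divisible group and a finite group. The dual of a divisible group is torsion free, so
the dual of $M(X)$ has finite torsion. The dual of $M_p(X)$ is a pro-$p$ group and has no
prime to $p$ torsion. This proves (2). If $X$ is projective, the dual of $M_p(X)$ has
finite torsion by Proposition~\ref{prop:p}, and (1) follows. \qed

\section{Application: normal varieties}\label{sec:App}

We first identify the divisible group that occurs in Proposition~\ref{prop:AV}.

\begin{lem}\label{lem:torus}
In the proof of Proposition~\ref{prop:AV}, the group $T$ is the maximal split torus of $B$.
Hence $A(\kbar)^{\chi}$ has a subgroup of finite index isomorphic to $\Lambda^r$, where
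$r = \dim T$.
\end{lem}

\begin{proof}
By Chevalley's theorem, $T$ is an extension of an abelian variety, of dimension $g$ say, by
the product of a torus and a smooth connected unipotent group. We have $\Fr = q$ on $T$, so
multiplication by $q$ is injective on $T(\Fbar)$. The unipotent factor is killed by a power
of $p$ and is therefore trivial. On the abelian quotient, $\Fr$ has degree $q^g$ and $q$
has degree $q^{2g}$, so $g = 0$. Finally, a torus over $\F_q$ is split exactly when
$\Fr = q$ on it.
\end{proof}

The additional fact that we need is established by Boissi\`ere, Gabber and Serman in the
proof of \cite[Th\'eor\`eme~6.1]{BGS}. Let $Y$ be a normal projective variety over $\kbar$,
with Picard variety $A$ as in Theorem~\ref{thm:Pic}. Then $A$ has a finite partition into
locally closed subsets $A_i$, and there are open subsets $Y_i \subset Y$, such that every
class in $A_i(\kbar)$ has Cartier locus exactly $Y_i$. Consequently, the classes in
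$A(\kbar)$ that are Cartier on a given open subset of $Y$ form a constructible subgroup,
and hence a closed one.

\subsection{Proof of Theorem~\ref{thm:B}}
Let $V$ be the normalization of $X \times_k k^{\perf}$. It is the normalization of the
normal scheme $X$ in a purely inseparable extension of its function field. So $V \to X$ is
a universal homeomorphism, and $M(X) \cong M(V)$. Choose a normal projective
compactification $Y$ of $V$ over $k^{\perf}$, with Picard variety $A$. Let
$C \subset \Cl(Y^s)$ be the group of classes that are Cartier on $V^s$, and let $S$ be the
set of prime divisors of $Y^s$ that do not meet $V^s$. As in the proofs of
Lemma~\ref{lem:open} and Theorem~\ref{thm:prime-to-p}, formula \eqref{eqn:Kummer} gives an
exact sequence of $G$-modules
\[
0 \to C\{p'\} \to H^1(V^s, \mu) \to \Lambda^S.
\]
Thus $C^{\chi}$ has finite index in $M(V)$.

The subgroup $C \cap A(\kbar)$ is closed and $G$-stable. Its identity component is
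therefore $A'(\kbar)$ for an abelian subvariety $A' \subset A$ over $k^{\perf}$. The group
$C/A'(\kbar)$ is finitely generated, so $A'(\kbar)^{\chi}$ has finite index in $C^{\chi}$.
By Lemma~\ref{lem:torus}, $M(X)$ is the direct sum of $\Lambda^r$ and a finite group, for
some $r \geq 0$. Lemma~\ref{lem:dual} now gives the first assertion. The second follows as
in the proof of Theorem~\ref{thm:A}, since Lemma~\ref{lem:dual} and
Proposition~\ref{prop:p} do not require regularity. \qed

\end{document}
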